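# How many neighborhoods are needed to estimate an exponential-family random graph?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweinberger and Stewart showed that an exponential-family random graph with $K$ independent neighborhoods of size about $n$, $m$ sufficient statistics and identifiability exponent $\alpha$ can be estimated once $K\gg m\log(2m)\,n^{8-4\alpha}$. We determine the true threshold under their hypotheses, up to constants. It is $m\,n^{3-2\alpha}$ for full families and $m\,n^{6-4\alpha}$ for curved families. The lower bounds apply to all estimators. We also remove the condition number from the best known $\ell_2$ rate for these models. Finally, we show that the edge, two-star and triangle parameters of a dense random graph can be estimated jointly by maximum likelihood from one graph, at every parameter value.

## 1. Setting and previous results

We use the setting of [SS]. There are $K$ neighborhoods, of sizes $n_k$, and $n=\max_k n_k$. The graph $X_k$ on neighborhood $k$ has edge variables with values in countable sets. For $\eta\in\mathbb R^m$,

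$$
P_\eta(x)\propto e^{\langle\eta,s(x)\rangle}\prod_{k=1}^K\nu_k(x_k),\qquad s(x)=\sum_{k=1}^K s_k(x_k),\qquad \nu_k\ge0 .
$$

The family is minimal. Write $\mu(\eta)=\mathbb E_\eta s$ and $\mathcal I(\eta)=\operatorname{Cov}_\eta s$, and let $|\cdot|$ be the Euclidean norm. A model is an injective map $\theta\mapsto\eta(\theta)$, and it is *full* if this map is onto $\mathbb R^m$. The true parameter is $\eta^*=\eta(\theta^*)$.

The main theorem of [SS] has two hypotheses. The first is smoothness in the Hamming distance $d_H$:

$$
\|s(x)-s(x')\|_\infty\le A\,n\,d_H(x,x').\tag{S}
$$

The second is identifiability. For some $\alpha\in[0,1]$ and each small $\epsilon$, there are $\gamma,\delta>0$ such that, with $\Delta=\delta\sum_k\binom{n_k}2^\alpha$,

$$
|\theta-\theta^*|\ge\epsilon\ \Longrightarrow\ |\eta(\theta)-\eta^*|\ge\gamma\ \Longrightarrow\ |\mu(\eta(\theta))-\mu(\eta^*)|\ge\Delta .\tag{I}
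$$

For a full model the second implication reads

$$
|\mu(\eta)-\mu(\eta^*)|\ge\Delta\quad\text{for all }\eta\in\mathbb R^m\text{ with }|\eta-\eta^*|\ge\gamma.\tag{F}
$$

**The theorem to be improved.** Let $\hat\theta$ minimize $|s(X)-\mu(\eta(\theta))|$. In a full model this is the maximum likelihood estimator (MLE). For neighborhoods of comparable size, Theorem 1 of [SS] states that

$$
P(|\hat\theta-\theta^*|\ge\epsilon)\le 2m\exp\Big(-\frac{c(\epsilon)K}{m\,n^{8-4\alpha}}\Big).
$$

**Later rates.** The best $\ell_2$ rate we know for these models is due to Stewart [St], for full families. Suppose $\mathcal I(\eta)\succeq\Lambda\,\mathrm{Id}$ on a ball around $\eta^*$, and let $\kappa=\lambda_{\max}(\mathcal I(\eta^*))/\Lambda$. In this notation his error bound has order $\sqrt{\kappa m/\Lambda}$. It requires bounded statistics and a restriction on the growth of the largest neighborhood. Stewart and Schweinberger [StS] give $\ell_\infty$ rates in terms of a coupling matrix, which has to be bounded model by model.

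**One dense graph.** Chatterjee and Diaconis [CD] showed that whole curves of edge–triangle parameters have the same graph limit. Mukherjee and Xu [MX] obtained consistent estimators in the two-star model. For the edge–triangle model, Mukherjee, Sen and Wu [MSW] prove joint consistency of pseudolikelihood in a strongly antiferromagnetic regime. They show that it is ill-conditioned in the ferromagnetic regime with nonnegative field.

## 2. New results

Our upper bounds use (S) only through the following consequence, which holds with $B=An\binom n2$:

$$
\text{each coordinate of each }s_k\text{ takes values in an interval of length }B.\tag{B}
$$

They therefore apply to any independent blocks, of any sizes.

Let $\mathcal E(r)$ be the event that every $\eta\in\mathbb R^m$ whose likelihood is at least that of $\eta^*$ satisfies $|\eta-\eta^*|<r$. On this event the MLE of the full family exists, is unique, and is within $r$ of $\eta^*$. Any MLE over a submodel containing $\eta^*$ is also within $r$.

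**Theorem 1 (full families).** *Assume (B) and (F). If $\Delta\ge600\,m(B+1/\gamma)$, then*

$$
P\big(\mathcal E(2\gamma)^c\big)\le\exp\Big(-\frac{\Delta}{44(\sqrt m\,B+1/\gamma)}\Big).
$$

Since [SS] assume (I) for all small $\epsilon$, the factor 2 is absorbed by using (I) at a smaller $\epsilon$.

**Theorem 2 (all families).** *Assume (B) and (I). With probability at least $1-2\exp\big(-\Delta^2/(8KmB^2)\big)$, every $\theta$ with $|s(X)-\mu(\eta(\theta))|\le|s(X)-\mu(\eta^*)|$ satisfies $|\theta-\theta^*|<\epsilon$. This includes every minimizer $\hat\theta$.*

Theorem 2 is elementary. The next result shows that it cannot be improved for curved families, and that Theorem 1 is sharp in every parameter.

**Theorem 3 (lower bounds).** *Let $N=\binom n2$ and $B=AnN$. Suppose that*

$$
6m\le e^{N/8},\qquad \Delta/K\le10^{-5}B\min(1,\gamma B).\tag{1}
$$

*There are minimal families satisfying (S), with $K$ identically distributed binary neighborhoods of size $n$, that have the following properties.*

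*(a) If $\Delta\le10^{-5}m(B+1/\gamma)$, there is a full family in which every estimator has $P(|\hat\eta-\eta^*|\ge2\gamma)\ge1/7$ at some $\eta^*$ satisfying (F).*

*(b) There is a full family in which every estimator has, at some $\eta^*$ satisfying (F),*

$$
P(|\hat\eta-\eta^*|\ge2\gamma)\ge\tfrac14\exp\Big(-\frac{5760\,\Delta}{\sqrt m\,B+1/\gamma}\Big).
$$

*(c) If $m\ge2$, there is a curved family with scalar $\theta$ in which every estimator has, at some $\theta^*$ satisfying (I) with $\epsilon=\gamma$,*

$$
P(|\hat\theta-\theta^*|\ge\epsilon)\ge\tfrac15\exp\Big(-\frac{4608\,\Delta^2}{KmB^2}\Big).
$$

*In each case the identifiability condition remains true when $\epsilon,\gamma,\Delta$ are multiplied by any $\tau\in(0,1]$.*

The second condition in (1) loses only a constant factor, because (B) and (F) force $\Delta/K\le B\min(1,\gamma B)$ (see Section 4).

To compare with [SS], fix $A,\epsilon,\gamma,\delta$ and take large neighborhoods of comparable size. Then $B\asymp n^3$ and $\Delta\asymp Kn^{2\alpha}$. The number of neighborhoods required for failure probability $\beta\le1/10$ has the following order.

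| | Sufficient by [SS] | Necessary and sufficient, by Theorems 1–3 |
|---|---|---|
| Full | $m\,n^{8-4\alpha}\log(m/\beta)$ | $\big(m+\sqrt m\log(1/\beta)\big)\,n^{3-2\alpha}$ |
| Curved | $m\,n^{8-4\alpha}\log(m/\beta)$ | $m\,n^{6-4\alpha}\log(1/\beta)$ |

Necessity refers to the worst model satisfying the hypotheses, with $6m\le e^{N/8}$. For $\alpha=1$ and fixed $m$, the requirement $K\gg n^4$ becomes $K\gg n$ for full families and $K\gg n^2$ for curved ones.

Under Stewart's information assumption we obtain rates.

**Theorem 4 (rates).** *Suppose $\mathcal I(\eta)\succeq\Lambda\,\mathrm{Id}$ whenever $|\eta-\eta^*|\le r_0$. Let $t>0$.*

*(a) Assume (B). Then $P(\mathcal E(r)^c)\le e^{-t}$, provided that*

$$
r:=1200\Big(\sqrt{\frac{m+t}\Lambda}+\frac{(m+\sqrt m\,t)B}{\Lambda}\Big)\le r_0 .
$$

*(b) Without (B), and for any $K\ge1$ and $T>0$, we have $P(\mathcal E(r)^c)\le e^{-t}+P(|s(X)-\mu(\eta^*)|>T)$, provided that*

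$$
r:=4\sqrt{\frac{m\log\big(3+8T/\sqrt{m\Lambda}\big)+t}{\Lambda}}\le r_0 .
$$

At fixed confidence, (a) replaces $\sqrt{\kappa m/\Lambda}$ by $\sqrt{m/\Lambda}$ once $\Lambda\ge mB^2$. Part (b), with Chebyshev's inequality and $T\asymp\sqrt{\kappa m\Lambda}$, gives $\sqrt{m\log(2\kappa)/\Lambda}$ with no restriction on neighborhood sizes or on dependence. This makes the following application possible.

**Theorem 5 (one graph suffices).** *Take $K\ge1$ binary neighborhoods of size $n\ge3$, with $\nu_k\equiv1$ and*

$$
s_k=\big(\#\text{edges},\ \#\text{two-stars}/n,\ \#\text{triangles}/n\big).
$$

*For each $M$ there are $c,C>0$, depending only on $M$, with the following properties. First, $\mathcal I(\eta)\succeq cKn\,\mathrm{Id}$ for all $|\eta|\le M+1$. Second, if $|\eta^*|\le M$ and*

$$
r:=C\sqrt{\frac{\log n+t}{Kn}}\le1,
$$

*then $P(\mathcal E(r))\ge1-2e^{-t}$.*

There is no condition on signs or temperature, and phase transition points are included. The order $Kn$ of the information bound is sharp. We do not know whether the factor $\log n$ is necessary.

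## 3. An inequality for the likelihood process

Put $Y_k=s_k(X_k)-\mathbb E s_k(X_k)$ and $S=\sum_kY_k$. Define

$$
\Psi_k(u)=\log\mathbb E e^{\langle u,Y_k\rangle},\qquad \Psi=\sum_k\Psi_k,\qquad \ell(u)=\langle u,S\rangle-\Psi(u).
$$

Then $\Psi(u)=\mathrm{KL}(P_{\eta^*}\|P_{\eta^*+u})$, and $\ell(u)$ is the log-likelihood ratio of $\eta^*+u$ to $\eta^*$. Since $\ell$ is concave and $\ell(0)=0$,

$$
\mathcal E(r)=\{\ell(u)<0\text{ for all }|u|=r\}.\tag{2}
$$

Under (B), the range of $Y_k$ has diameter at most $R:=\sqrt m\,B$, and $|Y_k|\le R$.

The next lemma is the main step. Its proof combines leave-one-out stability [BE] with Bach's self-concordance inequality [Ba]. A ridge penalty of order $R^2$ is used in a related way for logistic regression in [MG].

**Lemma 6.** *Let $Y_1,\dots,Y_K$ be independent centered vectors in $\mathbb R^m$ with $|Y_k|\le R$ and sum $S$. Let $\phi=\log\cosh$ and $G(u)=\sum_k\mathbb E\phi(\langle u,Y_k\rangle)$. For $0<\lambda\le1$,*

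$$
\mathbb E\sup_u\Big\{\langle u,S\rangle-\lambda G(u)-\frac{4R^2}\lambda|u|^2\Big\}\le\frac{2m}\lambda .
$$

*Proof.* We have $\phi''=e^{-2\phi}$ and $|\phi'|\le1$. Hence

$$
\phi''(z+h)\ge e^{-2|h|}\phi''(z),\qquad 1\le\phi''(z)+2\phi(z).\tag{3}
$$

The deterministic function $\Phi(u)=\lambda G(u)+4R^2|u|^2/\lambda$ is smooth and strongly convex, with

$$
\nabla^2\Phi(u)=\lambda\sum_k\mathbb E\big[\phi''(\langle u,Y_k\rangle)Y_kY_k^\top\big]+\frac{8R^2}\lambda\mathrm{Id}.
$$

The maximizer of $\langle u,y\rangle-\Phi(u)$ is $U(y)=(\nabla\Phi)^{-1}(y)$. Its derivative is

$$
W(y)=\nabla^2\Phi(U(y))^{-1}\preceq\frac{\lambda}{8R^2}\mathrm{Id}.
$$

If $|y-y'|\le R$, then $|U(y)-U(y')|\le1/(8R)$. The first inequality in (3) then gives

$$
W(y)\preceq e^{1/4}W(y').\tag{4}
$$

Let $S_k=S-Y_k$, $H_k=\mathbb EY_kY_k^\top$ and $H=\sum_kH_k$. By independence, $\mathbb E\langle U(S_k),Y_k\rangle=0$. Using (4), then independence, then (4) again,

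$$
\begin{aligned}
\mathbb E\langle U(S),Y_k\rangle&=\mathbb E\int_0^1Y_k^\top W(S_k+\tau Y_k)Y_k\,d\tau\\
&\le e^{1/4}\,\mathbb E\operatorname{tr}(W(S_k)H_k)\le e^{1/2}\,\mathbb E\operatorname{tr}(W(S)H_k).
\end{aligned}\tag{5}
$$

Now fix $y$, and write $u=U(y)$ and $W=W(y)$. The second inequality in (3), together with $Y_k^\top WY_k\le\lambda/8$, gives

$$
\operatorname{tr}(WH)\le\sum_k\mathbb E\big[\phi''(\langle u,Y_k\rangle)Y_k^\top WY_k\big]+\frac\lambda4G(u)\le\frac m\lambda+\frac\lambda4G(u).
$$

The last step uses $\operatorname{tr}(W\nabla^2\Phi(u))=m$. Summing (5) over $k$, we obtain

$$
\mathbb E\langle U(S),S\rangle\le\frac{2m}\lambda+\frac\lambda2\,\mathbb EG(U(S)).
$$

Subtracting $\mathbb E\Phi(U(S))\ge\lambda\,\mathbb EG(U(S))$ finishes the proof. ∎

Let $\chi(z)=e^z-1-z$. We will use

$$
\chi(z)\ge\frac{z^2}{2+|z|}\ge\frac12\min\Big(\frac{z^2}2,|z|\Big)\ge\frac12\phi(z).\tag{6}
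$$

The first inequality is clear for $z\ge0$. For $z=-x<0$ it is equivalent to $(2+x)e^{-x}\ge2-x$, which follows by differentiation.

**Lemma 7.** *Under (B), $G(u)\le3\Psi(u)$ and $\operatorname{Var}\langle u,S\rangle\le(2+R|u|)\Psi(u)$.*

*Proof.* Let $Z=\langle u,Y_k\rangle$ and $L=Z-\Psi_k(u)$. Then $\mathbb Ee^L=1$ and $\mathbb EL=-\Psi_k(u)$, so $\mathbb E\chi(L)=\Psi_k(u)$. Since $\phi$ is 1-Lipschitz, (6) gives

$$
\mathbb E\phi(Z)\le\mathbb E\phi(L)+\Psi_k(u)\le3\Psi_k(u).
$$

The number $\Psi_k(u)$ lies between $\inf Z$ and $\sup Z$, so $|L|\le R|u|$. By (6), $\operatorname{Var}Z\le\mathbb EL^2\le(2+R|u|)\Psi_k(u)$. Now sum over $k$. ∎

We also need the inequality of Klein and Rio [KR, Theorem 1.1]. Let $Z=\sup_f\sum_kf(Y_k)$, where the $Y_k$ are independent and $f$ ranges over a countable class with $\mathbb Ef(Y_k)=0$ and $|f|\le b$. If $\operatorname{Var}\sum_kf(Y_k)\le v$ for every $f$, then

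$$
P(Z\ge\mathbb EZ+x)\le\exp\Big(-\frac{x^2}{2v+4b\,\mathbb EZ+3bx}\Big).\tag{7}
$$

**Proposition 8.** *Assume (B). Let $r>0$ and $D\ge300\,m(1+Br)$. With probability at least $1-\exp\big(-D/(16+22Rr)\big)$, every $u$ with $|u|\le r$ and $\Psi(u)\ge D$ has $\ell(u)<0$.*

*Proof.* Let $\mathcal U=\{u:|u|\le r,\ \Psi(u)\le D\}$ and $Z=\sup_{u\in\mathcal U}\langle u,S\rangle$. Let $V$ be the supremum in Lemma 6 with $\lambda=1/12$, so that $\mathbb EV\le24m$.

For $u\in\mathcal U$ and $0<a\le1$, convexity and Lemma 7 give $G(au)\le aG(u)\le3aD$. Using the point $au$ in the definition of $V$ and dividing by $a$, we get

$$
Z\le V/a+D/4+48aR^2r^2 .
$$

Take $a=\min(1,\sqrt m/(Rr))$. Since $\sqrt m\,R=mB$,

$$
\mathbb EZ\le D/4+24m+72mBr\le D/2 .
$$

Apply (7) to a countable dense subset of $\mathcal U$, with $b=Rr$, $v=(2+Rr)D$ and $x=D/2$. This gives $P(Z\ge D)\le\exp(-D/(16+22Rr))$.

Finally, suppose $|u|\le r$, $\Psi(u)\ge D$ and $\ell(u)\ge0$. Choose $\tau\in(0,1]$ with $\Psi(\tau u)=D$. Then $\tau u\in\mathcal U$, and $\ell(\tau u)\ge0$ by concavity. Hence $Z\ge D$. ∎

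## 4. Proofs of Theorems 1, 2 and 4

**Proof of Theorem 1.** We first show that (F) implies

$$
\Psi(u)\ge\Delta(|u|-\gamma)\quad\text{for all }u.\tag{8}
$$

By minimality, the map $\nabla\Psi(u)=\mu(\eta^*+u)-\mu(\eta^*)$ has nonsingular derivative. So the image $O$ of the open ball of radius $\gamma$ is open, and it contains $0$. By compactness, the boundary of $O$ lies in the image of the sphere of radius $\gamma$. By (F), this boundary misses the connected set $\{|y|<\Delta\}$, which is therefore contained in $O$.

Thus each $y$ with $|y|<\Delta$ equals $\nabla\Psi(v)$ for some $|v|<\gamma$. By convexity and $\Psi\ge0$,

$$
\Psi(u)\ge\Psi(v)+\langle y,u-v\rangle\ge\langle y,u\rangle-\Delta\gamma .
$$

Taking the supremum over $y$ proves (8).

Apply Proposition 8 with $r=2\gamma$ and $D=\gamma\Delta$. The assumption on $\Delta$ gives $D\ge300m(1+Br)$, and (8) gives $\Psi\ge D$ on the sphere of radius $r$. The theorem follows from (2). ∎

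Along a coordinate axis, (B) and Hoeffding's lemma give $\Psi(u)\le K\min(B|u|,B^2u^\top u/8)$. Comparing this with (8) at $|u|=2\gamma$ and as $|u|\to\infty$ yields $\Delta/K\le B\min(1,\gamma B)$, as claimed after Theorem 3.

**Proof of Theorem 2.** Every $\theta$ in the statement satisfies $|\mu(\eta(\theta))-\mu(\eta^*)|\le2|S|$. By (I), it suffices that $|S|<\Delta/2$. Pinelis's inequality [Pi, Theorem 3.5] states that a sum of $K$ independent centered Hilbert-space vectors of norm at most $R$ satisfies $P(|S|\ge x)\le2e^{-x^2/(2KR^2)}$. Take $x=\Delta/2$. ∎

**Proof of Theorem 4.** (a) On the sphere of radius $r$ we have $\Psi\ge D:=\Lambda r^2/2$. By the choice of $r$, the number $D/2$ is at least $300(m+t)$ and at least $300(m+\sqrt m\,t)Br$. Hence

$$
D\ge300m(1+Br)+300t(1+Rr).
$$

Apply Proposition 8 and (2).

(b) We use the classical square-root likelihood argument [IH]. For $|v|=r$, strong convexity gives

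$$
\mathbb Ee^{\ell(v)/2}=e^{\Psi(v/2)-\Psi(v)/2}\le e^{-\Lambda r^2/8}.
$$

By Markov's inequality, $P(\ell(v)\ge-\Lambda r^2/8)\le e^{-\Lambda r^2/16}$.

Cover the sphere of radius $r$ by at most $(1+2r/h)^m$ closed caps of radius $h=\Lambda r^2/(16T)$. In each cap choose a point $v$ that minimizes $\Psi$. If $|S|\le T$ and $\ell(u)\ge0$ for some $u$ in that cap, then

$$
\ell(v)\ge\ell(u)-2hT\ge-\Lambda r^2/8 .
$$

Since $r\ge4\sqrt{m/\Lambda}$, we have $2r/h\le8T/\sqrt{m\Lambda}$. By (2) and a union bound,

$$
P\big(\mathcal E(r)^c,\ |S|\le T\big)\le\big(1+8T/\sqrt{m\Lambda}\big)^me^{-\Lambda r^2/16}\le e^{-t}.\qquad∎
$$

## 5. Proof of Theorem 3

We use two standard facts about the affinity $\operatorname{aff}(P,Q)=\sum_x\sqrt{P(x)Q(x)}$, which is multiplicative over products [Ts, Chapter 2]. First, $\mathrm{TV}\le\sqrt{1-\operatorname{aff}^2}$. Second, any test between $P$ and $Q$ errs with probability at least $\operatorname{aff}^2/4$ under one of them.

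### 5.1 Realizing a family by graphs

Let $e_1,\dots,e_m$ be an orthonormal basis with $\|e_j\|_\infty\le\sqrt{2/m}$, such as the discrete cosine basis. Put $\rho=\sqrt m\,B/24$.

Each one-neighborhood family below is supported on at most $6m$ vectors. Each vector is a sum of at most two terms $ae_j$ with $|a|\le\rho$. Any two such vectors are within $\ell_\infty$-distance $4\rho\sqrt{2/m}\le B/4$.

A Hamming ball of radius $N/4$ contains at most a fraction $e^{-N/8}$ of all graphs on $n$ nodes. By (1) and a greedy choice, there are $6m$ graphs at pairwise distance at least $N/4$. Assign the support vectors, with their reference weights, to distinct graphs among these. Set $\nu_k=0$ on all other graphs, as the setting of [SS] permits.

On the chosen graphs, each coordinate of $s_k$ is Lipschitz with constant $B/N=An$. McShane's formula $\tilde f(x)=\min_y\{f(y)+An\,d_H(x,y)\}$ extends it to all graphs with the same constant. So (S) holds.

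### 5.2 A building block

Fix $d\le m$ of the basis vectors and work in their span. Let $\mathcal C_d$ be the full family on $\{0\}\cup\{\pm\rho e_j\}$ with reference weight $1$ at $0$ and a common weight $w$ at the other points. Put

$$
g=6\gamma,\qquad a=\rho/\sqrt d,\qquad b=ga,\qquad \eta_\sigma=\frac g{\sqrt d}\sum_j\sigma_je_j\quad(\sigma\in\{\pm1\}^d).
$$

Under $\eta_\sigma$, the probability $q$ of a nonzero value does not depend on $\sigma$. The points $\pm\sigma_j\rho e_j$ have probabilities $qe^{\pm b}/(2d\cosh b)$. Choose $w$ so that

$$
q=\frac{48\Delta}{Ka\tanh b}.
$$

This is possible, and $q\le1/3$. Indeed, $a\ge B/24$ and $\tanh b\ge\frac12\min(1,b)\ge\frac18\min(1,\gamma B)$, so (1) gives $q\le0.1$.

**Lemma 9.** *For $K$ independent copies of $\mathcal C_d$ and $\eta^*=\eta_\sigma$, we have $\Psi(u)\ge\Delta|u|^2/\gamma$ whenever $|u|\le g$.*

*Proof.* Put $z_j=\sigma_j\rho\langle u,e_j\rangle$, so that $|z|^2\le db^2$. Put $\omega=q\tanh b/(8b)$. By the choice of $q$, the claim is equivalent to

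$$
\Psi_1(u)\ge\omega|z|^2/d.\tag{9}
$$

For some real $c$, the log-likelihood ratio of one copy equals $-c$ at $0$ and $\pm z_j-c$ at $\pm\sigma_j\rho e_j$. The identity $\Psi_1=\mathbb E\chi(L)$ from the proof of Lemma 7 gives

$$
\Psi_1(u)=(1-q)\chi(-c)+\sum_jQ_j,\qquad Q_j=\frac{q\,[e^b\chi(z_j-c)+e^{-b}\chi(-z_j-c)]}{2d\cosh b}\ge0 .
$$

Since $\tanh b\le\min(1,b)$ and $q\le1/3$, we have $\omega\le1/(8(2+b))$. By (6),

$$
(1-q)\chi(-c)\ge\frac23\cdot\frac{\min(c^2,b^2)}{2+b}\ge4\omega\min(c^2,b^2).
$$

If $|c|\ge b$, this proves (9). If $|c|<b$, this term is at least $(\omega/d)\sum_{j:|z_j|<2|c|}z_j^2$. It remains to show that $Q_j\ge\omega z_j^2/d$ when $|z_j|\ge2|c|$.

Let $v=z_j/2$. The function $\chi$ increases as its argument moves away from $0$, so $\chi(\pm z_j-c)\ge\chi(\pm v)$. Hence

$$
Q_j\ge\frac{q\,[\cosh(b+v)-\cosh b-v\sinh b]}{d\cosh b}.
$$

The even function $x\mapsto\cosh x-x^2\sinh b/(2b)$ is minimized at $x=\pm b$, because $\sinh x/x$ increases on $(0,\infty)$. Comparing its values at $b+v$ and $b$ shows that the bracket is at least $v^2\sinh b/(2b)$. This gives $Q_j\ge\omega z_j^2/d$. ∎

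By convexity, $|\nabla\Psi(u)|\ge\Psi(u)/|u|$, and this ratio is nondecreasing along rays. Lemma 9 therefore gives

$$
|\mu(\eta^*+u)-\mu(\eta^*)|\ge\Delta\min(|u|,g)/\gamma .\tag{10}
$$

So every $\eta_\sigma$ satisfies (F), also with $(\tau\gamma,\tau\Delta)$ in place of $(\gamma,\Delta)$.

If $\sigma$ and $\sigma'$ differ in one coordinate, the affinity for one copy is

$$
1-\frac qd\Big(1-\frac1{\cosh b}\Big)\ge1-\frac qd\tanh^2b .\tag{11}
$$

Moreover,

$$
Kq\tanh^2b=\frac{48\Delta\tanh b}{a}\le48\Delta\min\Big(\frac1a,6\gamma\Big)\le\frac{1440\,\Delta}{\sqrt{m/d}\,B+1/\gamma}.\tag{12}
$$

### 5.3 The three bounds

**(a)** We apply Assouad's argument to $\mathcal C_m$. The hypothesis and (12) give $Kq\tanh^2b\le m/8$. By (11), the $K$-fold laws for adjacent $\sigma,\sigma'$ have squared affinity at least $3/4$. Their total variation distance is thus at most $1/2$.

Draw $\sigma$ uniformly, and guess $\sigma_j$ by the sign of $\langle\hat\eta,e_j\rangle$. Each guess is wrong with probability at least $1/4$. The number $J\le m$ of wrong guesses has $\mathbb EJ\ge m/4$, so $P(J\ge m/8)\ge1/7$. On that event $|\hat\eta-\eta_\sigma|\ge g/\sqrt8>2\gamma$. Some $\sigma$ does at least as badly as the average.

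**(b)** Within each neighborhood, take the product of $\mathcal C_1$ on $e_1$ and $\mathcal C_{m-1}$ on $e_2,\dots,e_m$. Omit the second factor if $m=1$. Divergences add over the factors, so Lemma 9 and (10) hold for the product.

Compare two parameters that differ only in the sign used in the first factor. They are $12\gamma$ apart, so an estimator with error below $2\gamma$ distinguishes them. By (11), under one of them it fails with probability at least

$$
\tfrac14(1-q\tanh^2b)^{2K}\ge\tfrac14e^{-4Kq\tanh^2b}.
$$

Now use (12) with $d=1$.

**(c)** Let $s_k=\rho\xi e_1+\zeta\xi'$, with uniform reference measure on $\xi\in\{\pm1\}$ and $\xi'\in\{\pm e_2,\dots,\pm e_m\}$. Here $\zeta\in(0,\rho]$ will be small. Put $h=2\Delta/(K\rho)$ and

$$
\eta(\theta)=\rho^{-1}\operatorname{artanh}(h\theta/\gamma)\,e_1+\theta e_2,\qquad|\theta|<2\gamma .
$$

By (1), $h\le1/4$ and $h/(\rho\gamma)\le1/2$. Also $\mathbb E_\theta\xi=h\theta/\gamma$. It follows that

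$$
|\theta-\theta'|\le|\eta(\theta)-\eta(\theta')|\le2|\theta-\theta'|,\qquad|\mu(\eta(\theta))-\mu(\eta(\theta'))|\ge\frac{2\Delta}\gamma|\theta-\theta'| .
$$

So (I) holds at every $\theta^*$ with $\epsilon=\gamma$, and so do its rescaled versions.

Compare $\theta=\gamma$ with $\theta=-\gamma$. The variables $\xi$ and $\xi'$ are independent. The affinity for $\xi$ is $\sqrt{1-h^2}$, and the affinity for $\xi'$ tends to $1$ as $\zeta\to0$. For small $\zeta$, every estimator therefore fails at one of the two points with probability at least

$$
\tfrac15(1-h^2)^K\ge\tfrac15e^{-2Kh^2}=\tfrac15\exp\Big(-\frac{4608\,\Delta^2}{KmB^2}\Big).\qquad∎
$$

## 6. Proof of Theorem 5

Information adds over neighborhoods, so for the first claim we may take $K=1$. Fix $|\eta|\le M+1$. All constants depend only on $M$.

We bound variances from below by correlating with test functions. These use inverse conditional probabilities, as in interaction screening [VMLC], and their second moments are bounded in the spirit of [Ch].

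**Test functions.** For a pair of nodes $e$, let $\partial_ef$ be the value of $f$ at $x_e=1$ minus its value at $x_e=0$. For a nonempty set $F$ of pairs, let $V(F)$ be its set of nodes, let $\partial_F=\prod_{e\in F}\partial_e$, and put

$$
\Gamma_F(x)=\frac{\prod_{e\in F}(2x_e-1)}{P_\eta(x_F\mid x_{F^c})}.
$$

Conditioning on $x_{F^c}$ gives, for every function $f$,

$$
\mathbb E[\Gamma_Ff]=\mathbb E[\partial_Ff].\tag{13}
$$

In particular $\mathbb E\Gamma_F=0$. Let $\Gamma_1,\Gamma_2,\Gamma_3$ be the sums of $\Gamma_F$ over all single edges, all two-stars and all triangles of the complete graph, respectively.

**Second moments.** We claim that

$$
\mathbb E\Gamma_1^2\le Cn^2,\qquad\mathbb E\Gamma_2^2\le Cn^3,\qquad\mathbb E\Gamma_3^2\le Cn^3.\tag{14}
$$

For $|F|\le3$, the conditional law of $x_F$ is proportional to $\exp\big(\sum_{\emptyset\ne J\subseteq F}a_J\prod_{e\in J}x_e\big)$. The coefficients $a_J=a_J(x_{F^c})$ satisfy $|a_J|\le C$. For each value of $x_F$, the quantity $\Gamma_F$ is a fixed smooth function of these at most seven coefficients. This function and its first two derivatives are bounded on the cube $|a_J|\le C$. We obtain four facts.

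1. $|\Gamma_F|\le C$.
2. If $e$ has no endpoint in $V(F)$, then $\partial_e\Gamma_F=0$. Indeed, no two-star or triangle contains both $e$ and a pair of $F$.
3. If $e\notin F$, then $|\partial_e\Gamma_F|\le C/n$. Indeed, two distinct pairs lie in at most one two-star and one triangle, so $|\partial_ea_J|\le C/n$.
4. If $e=ij$ and $e'=ik$ with distinct $j,k\notin V(F)$, then $|\partial_e\partial_{e'}\Gamma_F|\le C/n^2$. Indeed, $jk\notin F$, so no monomial of $s$ contains $e$, $e'$ and a pair of $F$. Hence the $a_J$ are jointly affine in $(x_e,x_{e'})$, with slopes $O(1/n)$.

By (13), $\mathbb E\Gamma_i^2=\sum_{F,F'}\mathbb E\,\partial_{F'}\Gamma_F$. For $i=1$, the diagonal contributes $O(n^2)$. The only other nonzero terms come from $O(n^3)$ pairs of adjacent edges, and each is $O(1/n)$.

For $i=2,3$, the diagonal contributes $O(n^3)$. There are $O(n^4)$ pairs $F\ne F'$ sharing at least two nodes. Each contributes $O(1/n)$ by fact 3, since $F'\not\subseteq F$. If $F$ and $F'$ share at most one node, fact 2 makes the term vanish unless $F'$ is a two-star centered at the shared node. There are $O(n^5)$ such pairs, and each contributes $O(n^{-2})$ by fact 4. This proves (14).

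**The information bound.** Let $f=\langle v,s\rangle$ and $\sigma^2=\operatorname{Var}f$. By (13), there are $p_1,p_2,p_3\in[0,2]$ with

$$
\mathbb E\Gamma_3f=\binom n3\frac{v_3}n,\qquad\mathbb E\Gamma_2f=3\binom n3\frac{v_2+p_1v_3}n,\qquad\mathbb E\Gamma_1f=\binom n2(v_1+p_2v_2+p_3v_3).
$$

The $\Gamma_i$ are centered, so $|\mathbb E\Gamma_if|\le\sigma(\mathbb E\Gamma_i^2)^{1/2}$. By (14), each of $|v_3|$, $|v_2+p_1v_3|$ and $|v_1+p_2v_2+p_3v_3|$ is at most $C\sigma/\sqrt n$. Hence $\sigma^2\ge cn|v|^2$, which is the first claim.

**The error bound.** Each coordinate of $s_k$ lies in $[0,n^2]$, so $\mathbb E|S|^2\le3Kn^4$. With $T=\sqrt{3K}\,n^2e^{t/2}$, Chebyshev's inequality gives $P(|S|>T)\le e^{-t}$. Apply Theorem 4(b) with $m=3$, $\Lambda=cKn$ and $r_0=1$. ∎

To see that the order $Kn$ is sharp, take $\eta=0$ and put $y_e=x_e-\frac12$. Up to an additive constant, $(\#\text{two-stars}-(n-2)\#\text{edges})/n$ equals $n^{-1}\sum y_ey_{e'}$, summed over two-stars. Its variance is at most $n/32$. The edge count has variance $\binom n2/4$, so $\kappa\gtrsim n$ here. The earlier rate $\sqrt{\kappa m/\Lambda}$ is then at least of order $K^{-1/2}$ and does not improve as $n$ grows.

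## 7. A caveat about the examples in [SS]

The table in Section 2 treats $\delta$ as independent of $n$, and this has to be checked in applications. It fails for the geometrically weighted shared-partner model and the transitive-edge model of [SS].

Let $c_e$ be the number of shared partners of the pair $e$. In both models, a neighborhood has law proportional to

$$
\exp\sum_ex_e\big[\theta_1+w(1-z^{c_e})\big].
$$

In the first model $(w,z)=(1/\theta_2,1-\theta_2)$ with $0<\theta_2<1$. In the second, $(w,z)=(\theta_2,0)$ with $\theta_2>0$ and $0^0=1$.

Let $Q$ be the Erdős–Rényi law with $\operatorname{logit}p=\theta_1+w$, and let $W=w\sum_ex_ez^{c_e}\ge0$. Then $P_\theta\propto e^{-W}Q$. Since $c_e$ is binomial under $Q$,

$$
\mathrm{KL}(Q\|P_\theta)=\mathbb E_QW+\log\mathbb E_Qe^{-W}\le\mathbb E_QW\le w\binom n2\big(1-p^2(1-z)\big)^{n-2}.
$$

By Pinsker's inequality, two fixed parameters with the same value of $\theta_1+w$ are asymptotically indistinguishable if $n\to\infty$ and $K\le e^{cn}$, for a small $c>0$.

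So the remark after Corollary 1 of [SS], that $K/(n^6\log n)\to\infty$ gives consistency with growing neighborhoods, is incorrect. Their general theorem and their conclusions for bounded $n$ are not affected by this argument. Theorems 1 and 2 hold for whatever value $\Delta$ actually has.
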